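\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\rr}{\tilde r}
\newcommand{\Codd}{\mathcal C_{\mathrm{odd}}}
\newcommand{\Con}{\mathrm{Con}}

\title{A short proof of the golden ratio bound for online Ramsey numbers of odd cycles versus connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamski and Bednarska-Bzd\c ega proved that Builder needs at least $\varphi n+m-2\varphi+1$ rounds to force a red odd cycle or a connected blue graph with $n$ vertices and $m$ edges, where $\varphi$ is the golden ratio. We give a one-page proof of this exact bound, using a greedy strategy for Painter. We also give a short proof of their bound $\rr(C_3,P_n)\le 3n-4$. Finally, a variant of our argument shows that the constant $\varphi$ is not optimal: Builder needs at least $\frac53n+m-O(\sqrt n)$ rounds.
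\end{abstract}

\section{Introduction}

In each round of the online Ramsey game, Builder draws a new edge on the vertex set $\mathbb N$ and Painter colours it red or blue. The number $\rr(\mathcal H_1,\mathcal H_2)$ is the least number of rounds in which Builder can force a red copy of a graph in $\mathcal H_1$ or a blue copy of a graph in $\mathcal H_2$. Let $\Codd$ be the family of odd cycles, and let $\Con_{n,m}$ be the family of connected graphs with $n$ vertices and at least $m$ edges. Write $P_n$ for the path on $n$ vertices and put $\varphi=(1+\sqrt5)/2$.

\paragraph{Previous results.}
An argument of Cyman, Dzido, Lapinskas and Lo \cite{CDLL} gives $\rr(\Codd,\Con_{n,m})\ge n+m-1$. The main theorem of Adamski and Bednarska-Bzd\c ega \cite{AB}, also presented in the thesis \cite{A}, improves this as follows.

\begin{theorem}[\cite{AB}]\label{main}
For all $n\ge1$ and $n-1\le m\le\binom n2$,
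\[
\rr(\Codd,\Con_{n,m})\ge\varphi n+m-2\varphi+1 .
\]
\end{theorem}

Their second result is an upper bound, which they conjecture to be exact.

\begin{theorem}[\cite{AB}]\label{upper}
For all $n\ge3$, we have $\rr(C_3,P_n)\le3n-4$.
\end{theorem}

For odd $\ell$, Theorem \ref{main} gives $\rr(C_\ell,C_n)\ge(\varphi+1)n-O(1)$. This is recorded as the best known lower bound in \cite{ABB} and, in 2026, in \cite{BC}. For fixed odd $\ell$, Adamski, Bednarska-Bzd\c ega and Bla\v zej \cite{ABB} proved the upper bound $3n+o(n)$.

The only proof of Theorem \ref{main} known to us is the original one; we describe its arXiv version. Painter keeps every component split into two sides, with blue edges inside the sides and red edges across. A nontrivial component whose sides have weights $p\ge q$ gets the potential
\[
f=\varphi p-\varphi+\max(p-\varphi^3,q).
\]
The work is to show that the total potential grows by at most $\varphi^2$ per round. For an edge between two components, the strategy and its analysis have six cases, which use the convexity and piecewise derivatives of $f$.

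\paragraph{What is new.}
Section \ref{sec:main} is a complete proof of Theorem \ref{main}. We keep the splitting into sides from \cite{AB}, which is Harary's notion of balance \cite{H}. Three changes remove the case analysis.
\begin{itemize}
\item Edges that close cycles are left out of the accounting, so we deal only with trees.
\item Each side gets a linear score, chosen so that scores simply add when a red edge joins two trees.
\item We do not estimate the growth of any potential. Painter has one rule for joining trees: use red unless this takes the scores out of a fixed region. If red fails, the violated inequality shows that blue works.
\end{itemize}
For a tree $T$, membership in our region can be rewritten as $f(T)\le\varphi^2|E(T)|$, so the invariant is implicit in \cite{AB}. The strategy and its verification are new, and use no result of \cite{AB}.

The last two sections are supplements and are not needed for Theorem \ref{main}. Section \ref{sec:upper} gives a short proof of Theorem \ref{upper}. Section \ref{sec:beyond} uses an asymmetric version of the scores to prove the following new bound.

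\begin{theorem}\label{new}
There is an absolute constant $C$ such that, for all $n\ge1$ and $n-1\le m\le\binom n2$,
\[
\rr(\Codd,\Con_{n,m})\ge\tfrac53n+m-C\sqrt n .
\]
\end{theorem}

For odd $\ell$, this raises the leading constant in the lower bounds for $\rr(C_\ell,P_n)$ and $\rr(C_\ell,C_n)$ from $\varphi+1=2.618\ldots$ to $8/3$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $F$ be the forest on $\mathbb N$ formed by the edges that joined two different components when they were drawn. Each tree of $F$ splits into two \emph{sides}: two vertices are on the same side if the path between them has an even number of red edges. An isolated vertex is a tree with one empty side.

If Builder draws an edge with both ends in one tree, Painter colours it blue when the ends are on the same side, and red otherwise. Thus, at all times, every blue edge lies inside a side and every red edge joins opposite sides. So no red odd cycle appears, and every connected blue graph lies inside one side.

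For a side $A$, let $e(A)$ be the number of edges \emph{of $F$} inside $A$. If $B$ is the opposite side, the \emph{score} of $A$ is
\[
s(A)=|A|-e(A)-\varphi\,e(B).
\]
Call a tree \emph{good} if the scores $a,b$ of its sides satisfy
\begin{equation}\label{good}
a\ge1,\qquad b\ge1,\qquad a-\varphi b\le2,\qquad b-\varphi a\le2 .
\end{equation}
If Builder joins two trees, Painter colours the edge red when this gives a good tree, and blue otherwise.

\begin{lemma}
At all times, every tree of $F$ is good or is an isolated vertex.
\end{lemma}

\begin{proof}
We use induction. Suppose Builder joins trees with sides $A,B$ and $A',B'$ by an edge from $A$ to $A'$. Let $a,b,a',b'$ be the respective scores. Each of the pairs $(a,b)$ and $(a',b')$ satisfies \eqref{good} or equals $(1,0)$. Note that $(1,0)$ violates only the second inequality in \eqref{good}. The two colours give the following trees.
\[
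\begin{array}{l|ll|ll}
 &\multicolumn{2}{c|}{\text{sides}}&\multicolumn{2}{c}{\text{scores}}\\ \hline
\text{red} & A\cup B' & B\cup A' & a+b' & b+a'\\
\text{blue}& A\cup A' & B\cup B' & x=a+a'-1\quad & y=b+b'-\varphi
\end{array}
\]
Both red scores are at least $1$. So if red does not give a good tree, we may assume, by interchanging the two trees, that
\begin{equation}\label{fail}
(a-\varphi b)+(b'-\varphi a')>2 .
\end{equation}
Each bracket is at most $2$, so both are positive: $a>\varphi b$ and $b'>\varphi a'$.

We check that $(x,y)$ satisfies \eqref{good}. Clearly $x\ge1$. Since $b'>\varphi$, we have $y>b\ge1$ unless $(a,b)=(1,0)$, in which case \eqref{fail} gives $y=b'-\varphi>1$. Finally,
\begin{align*}
x-\varphi y&=(a-\varphi b)+(a'-1)-\varphi(b'-\varphi)\le2
&&\text{since } b'-\varphi>\varphi(a'-1)\ge0,\\
y-\varphi x&=(b'-\varphi a')+(b-\varphi a)\le2
&&\text{since } a>\varphi b\ge0. \qedhere
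\end{align*}
\end{proof}

Suppose a blue graph $H\in\Con_{n,m}$ appears. It lies in a side $A$ of some tree, with opposite side $B$. By the lemma and the identity $\varphi^2-1=\varphi$,
\[
2\ge s(A)-\varphi s(B)=|A|-\varphi\bigl(|B|-e(A)\bigr).
\]
Hence the number of edges of this tree that are not inside $A$ is
\[
|A|+|B|-1-e(A)\ \ge\ |A|-1+\frac{|A|-2}{\varphi}\ =\ \varphi(|A|-2)+1\ \ge\ \varphi n-2\varphi+1 .
\]
Builder has also drawn at least $m$ edges inside $A$, namely those of $H$. This proves Theorem~\ref{main}.\qed

\begin{remark}
The proof of the lemma works with any $c\ge1$ in place of $\varphi$, and gives $c|B|-(c^2-1)e(A)\ge|A|-2$. The final count needs a bound on $|B|-e(A)$, so we take $c^2-1=c$. This is the only role of the golden ratio.
\end{remark}

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

As in \cite{AB}, Builder joins blue paths on $2n-1$ vertices and then uses the red edges to extend one of them. We join only paths of equal order. This removes the analysis of unbalanced paths needed in \cite{AB}.

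We may assume that Painter never completes a red triangle. A \emph{link} consists of two disjoint blue paths of the same order $t\ge1$, together with a red edge joining an end of one to an end of the other. Given a link and a blue path in different components, Builder can join an end of the path to both ends of the red edge. One of these two edges is blue. So in two rounds the path gains half of the vertices of the link.

We use induction on $n$. For $n=3$, Builder draws a star $va,vb,vc$. If at least two of its edges are blue, he is done. If none is blue, he draws $ab$ and $bc$, which must both be blue. If exactly one is blue, say $vc$, he draws $ad$ with $d$ a new vertex. He then draws $ab$ if $ad$ is blue, and $vd$ if $ad$ is red. This fifth edge must be blue, and it completes a blue $P_3$.

Let $n\ge4$. Builder draws one edge. If it is red, it is a link. He then forces a blue $P_{n-1}$ on new vertices and extends it, using at most $1+(3n-7)+2=3n-4$ rounds.

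If the edge is blue, he takes $2n-3$ further vertices, regarded as one-vertex blue paths, and plays on these $2n-1$ vertices. While two components are blue paths of equal order, he joins them end to end, obtaining a blue path or a link. He finishes with $j$ links and $h$ blue paths, where $h\ge1$ because links have even order. Also $j\le n-2$, since $n-1$ links would leave no room for a blue edge.

The orders of the $h$ blue paths are distinct powers of two, so the longest contains more than half of their vertices. Builder extends it using all $j$ links. The resulting blue path has more than $(2n-1)/2$ vertices, hence at least $n$. The number of rounds is at most
\[
(2n-1-j-h)+2j\le2n-2+j\le3n-4 .
\]
This proves Theorem \ref{upper}.\qed

\section{Beyond the golden ratio: proof of Theorem \ref{new}}\label{sec:beyond}

We may assume that $n$ is large. Put $k=\lceil\sqrt n\,\rceil<n$ and $D=\lceil n/3\rceil$. All implied constants are absolute.

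\paragraph{The core.}
Painter maintains two disjoint sets $A,B$, which are initially empty and only grow. Their union, the \emph{core}, is a union of components of the drawn graph. The other components, including isolated vertices, are \emph{pieces}. After each round, every piece has at most $k$ vertices and a red spanning tree, which defines its two sides. The sides of the core are $A$ and $B$.

An edge inside a piece or inside the core is coloured blue if its ends are on the same side, and red otherwise. An edge between two pieces is coloured red. A piece is \emph{absorbed} into the core when either
\begin{enumerate}
\item[(i)] Builder joins it to the core by an edge, called its \emph{attaching edge}; or
\item[(ii)] it has just been formed from two pieces and has more than $k$ vertices.
\end{enumerate}
Painter then adds one side of the piece to $A$ and the other to $B$. She colours the attaching edge, if there is one, according to the sides of its ends. An absorption adds at most $2k$ vertices. As before, no red odd cycle appears, and every connected blue graph lies in one side.

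An absorption is \emph{neutral} if Painter places the sides so that the attaching edge is red, or places them arbitrarily when there is no attaching edge. She \emph{favours} $A$ by putting the larger side into $A$, or by absorbing neutrally if the sides have equal size. Favouring $B$ is symmetric.

Let $\alpha$ and $\beta$ count the attaching edges inside $A$ and inside $B$, and let $\Delta$ denote the change during one absorption. Always $\Delta\alpha+\Delta\beta\le1$ and $\Delta\beta\le\Delta|B|$. The definitions give
\begin{equation}\label{favour}
\begin{aligned}
\Delta|A|&\ge\Delta|B|+\Delta\alpha+\Delta\beta&&\text{when favouring }A,\\
\Delta|B|&\ge\Delta|A|+\Delta\alpha+\Delta\beta&&\text{when favouring }B.
\end{aligned}
\end{equation}
Put
\[
X=|A|+\alpha-|B|,\qquad Y=|B|+\beta-|A|.
\]
We claim that Painter can keep $X\le n/3+O(k)$ at all times, and $Y\le n/3+O(k)$ up to and including the first moment when $|B|\ge n$. She plays in three phases; the game may end in any of them.

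\paragraph{Phase 1.}
She absorbs neutrally until $|A|$ and $|B|$ differ by at least $D$. Throughout this phase $\alpha=\beta=0$ and $X,Y\le D+2k$. At its end, name the sets so that $D\le|B|-|A|\le D+2k$.

\paragraph{Phase 2.}
This phase lasts while $|B|<n$, and may be empty. Define the scores
\[
x=|A|-\alpha-2\beta,\qquad y=|B|-\beta-\alpha-D .
\]
Initially $0\le x\le y\le x+2k$. An absorption changes each score by an amount between $-2$ and $2k$, and a neutral absorption decreases neither score. By \eqref{favour},
\begin{align*}
\Delta x&\ge\Delta|B|-\Delta\beta\ge\max(0,\Delta y)&&\text{when favouring }A,\\
\Delta y&\ge\Delta|A|\ge\max(0,\Delta x)&&\text{when favouring }B.
\end{align*}
Painter favours $A$ if $y-x\ge2$, favours $B$ if $x-2y\ge2$, and otherwise absorbs neutrally. While $x,y\ge0$, these two conditions are mutually exclusive, and a score can decrease only when it is at least $2$. So $x,y\ge0$ throughout the phase.

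Neither $y-x$ nor $x-2y$ can increase when it is at least $2$. Both are therefore bounded above by $O(k)$. After each absorption in this phase we have $|B|\le n+2k$, and so
\[
Y=(y-x)+D\le\frac n3+O(k),\qquad X=(x-2y)+|B|-2D\le\frac n3+O(k).
\]

\paragraph{Phase 3.}
From now on she always favours $B$. By \eqref{favour}, $X$ never increases. This proves the claim.

\paragraph{Counting edges.}
Suppose a blue graph $H\in\Con_{n,m}$ appears. Since $n>k$, it lies in a set $S\in\{A,B\}$. Consider the first moment when $|S|\ge n$, and let $u$ be the number of absorptions of type (ii) up to then.

Each piece absorbed in this way has at least $k$ red edges. If $u>2k$, there are more than $2n$ red edges, so the game lasts more than $2n+m$ rounds. We may thus assume that $u\le2k$.

The red spanning trees of the absorbed pieces, together with the attaching edges, have $|A|+|B|-u$ edges. Exactly $\alpha$ of these lie inside $A$ and exactly $\beta$ lie inside $B$. The number not inside $S$ is therefore
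\[
2|A|-X-u\quad\text{if }S=A,\qquad\qquad 2|B|-Y-u\quad\text{if }S=B.
\]
By the claim, this is at least $\frac53n-O(k)$ in either case. Vertices of the core never change sides, so none of these edges belongs to $H$. Adding the edges of $H$ gives at least $\frac53n+m-O(\sqrt n)$ rounds.\qed

\end{document}
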